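\documentclass[11pt]{article}
\usepackage[a4paper,textwidth=405bp,textheight=646bp,centering]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[compact]{titlesec}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[runin]{\normalfont\normalsize\bfseries}{\thesection.}{0.6em}{}[.]
\titlespacing*{\section}{0pt}{1.2\baselineskip}{0.8em}
\titleformat{\subsection}[runin]{\normalfont\normalsize\itshape}{\thesubsection.}{0.6em}{}[.]
\titlespacing*{\subsection}{0pt}{0.9\baselineskip}{0.8em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\ptr}{\mathcal S_1^+}
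\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of the self-normalised Bennett\\
inequality for Hilbert-valued martingales\par}
\vspace{1.2em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Janz. If a martingale $(M_n)_{n\ge0}$ in a
separable Hilbert space starts at zero, has increments of norm at most one and
has predictable covariance $V_n$, then for each $\rho>0$,
\[
  \exp\biggl\{\rho h\biggl(\frac{\norm{(V_n+\rho I)^{-1/2}M_n}}{\sqrt\rho}\biggr)
  -\frac12\log\det(I+\rho^{-1}V_n)\biggr\},\qquad n\ge0,
\]
is a supermartingale, where $h(u)=(1+u)\log(1+u)-u$. The original proof rests on
a pointwise inequality that is verified by a long constrained minimisation. We
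derive a stronger inequality directly from Jensen's inequality and Bennett's
quadratic bound for the exponential. The covariance update then needs only the
Cauchy--Schwarz inequality and $\log(1-x)\le-x$.
\end{abstract}

\section{Introduction}
Let $(M_n)_{n\ge0}$ be a real martingale that starts at zero and moves by at most
one at each step, and let $V_n$ be its predictable variance. The inequalities of
\citet{bennett} and \citet{freedman} come from the quadratic bound
\begin{equation}\label{eq:bennett}
  e^{\lambda t}\le1+\lambda t+(e^\lambda-1-\lambda)t^2,
  \qquad \abs t\le1,\quad\lambda\ge0,
\end{equation}
which holds term by term in the exponential series, since $t^k\le t^2$ for
$k\ge2$. It makes $\exp\{\lambda M_n-(e^\lambda-1-\lambda)V_n\}$ a
supermartingale, and tuning $\lambda$ to a prescribed variance level produces the
rate function
\[
  h(u)=(1+u)\log(1+u)-u,\qquad u\ge0.
\]

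For a martingale in a Hilbert space, $V_n$ is an operator, and self-normalised
inequalities control $\norm{(V_n+\rho I)^{-1/2}M_n}$ without prescribing its size.
When the increments are sub-Gaussian and $V_n$ is replaced by a variance proxy,
such inequalities follow by Gaussian mixing \citep{delapena,abbasi}. Bounds that
use the true covariance were found for martingale transforms
\citep{faury,akhavan} and, by variational methods, for more general processes in
finite dimensions \citep{chugg}. \citet{janz} then treated arbitrary bounded
increments in a separable Hilbert space, by means of one supermartingale with the
exact Bennett rate and a log-determinant correction. The tail bounds and laws of
the iterated logarithm in that paper are consequences of this theorem.

The only proof of the theorem that we know is the original one. Most of it is
spent on a quadratic upper bound for $x\mapsto\exp\{\rho h(\norm x)\}$
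\citep[App.~B]{janz}. We show that a sharper bound, Lemma~\ref{lem:pointwise}
below, follows quickly from \eqref{eq:bennett}, applied to the increment of the
\emph{norm}. This gives a short proof of the full theorem, with the same
hypotheses and constants. The proof uses no result from \citet{janz}; the ideas
that it takes from there are listed in Section~\ref{sec:comparison}.

\section{Preliminaries}\label{sec:prelims}
We fix notation for operators and put \eqref{eq:bennett} in the form in which it
will be used.

\subsection{Operators and determinants}
Let $\cH\ne\{0\}$ be a real separable Hilbert space and $\ptr$ its cone of
positive trace-class operators. For $x\in\cH$, the operator
$x\otimes x\colon v\mapsto\langle x,v\rangle x$ lies in $\ptr$ and has trace
$\norm x^2$. Expectations of such operators are Bochner integrals in trace norm.

We need three standard facts about the Fredholm determinant
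\citep[Ch.~3]{simon}. For trace-class $T$ and $T'$,
\[
  \det\bigl((I+T)(I+T')\bigr)=\det(I+T)\det(I+T');
\]
if $T$ is self-adjoint with eigenvalues $\sigma_j$, then
$\det(I+T)=\prod_j(1+\sigma_j)$; and $T\mapsto\det(I+T)$ is continuous in trace
norm. Given $\rho>0$ and $G\in\ptr$, we abbreviate
\[
  \ell_\rho(G)=\tfrac12\log\det(I+\rho^{-1}G).
\]

\subsection{Bennett's quadratic}
The function $h$ is convex, with $h'(r)=\log(1+r)$. To a radius $r\ge0$ we attach
the slope and the quadratic
\[
  \lambda=\log(1+r),\qquad p_r(t)=1+\lambda t+(r-\lambda)t^2.
\]
With this choice of $\lambda$, inequality \eqref{eq:bennett} reads
\begin{equation}\label{eq:power}
  (1+r)^t\le p_r(t),\qquad\abs t\le1.
\end{equation}
The leading coefficient of $p_r$ satisfies
\begin{equation}\label{eq:trapezium}
  0\le r-\lambda\le r\lambda/2.
\end{equation}
Indeed, $r=\int_0^\lambda e^t\,\dif t$ is at least $\lambda$ and, by convexity, at
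most the area $\lambda(1+e^\lambda)/2=\lambda+r\lambda/2$ under the chord.

\section{The Bennett supermartingale}\label{sec:result}
In this section we state the theorem, outline the argument and compare it with
earlier ones. Following \citet{janz}, for $\rho>0$, $m\in\cH$ and $G\in\ptr$ we
set
\[
  U_\rho(m,G)=\exp\biggl\{\rho h\biggl(
  \frac{\norm{(G+\rho I)^{-1/2}m}}{\sqrt\rho}\biggr)-\ell_\rho(G)\biggr\}.
\]

\begin{theorem}[\citealp{janz}]\label{thm:main}
Suppose that $(M_n,\cF_n)_{n\ge0}$ is an $\cH$-valued martingale, that $M_0=0$,
and that each $X_n=M_n-M_{n-1}$ satisfies $\norm{X_n}\le1$ almost surely. Let
\[
  V_n=\sum_{i=1}^n\E[X_i\otimes X_i\mid\cF_{i-1}].
\]
For any $\rho>0$, the process $(U_\rho(M_n,V_n))_{n\ge0}$ is a nonnegative
supermartingale started at one.
\end{theorem}

We prove this in Section~\ref{sec:proof}. After normalising by the updated
covariance, a step of the martingale multiplies the expected potential by at most
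one plus two variance terms. One involves the variance in the current radial
direction, and the other the total variance. Updating the covariance shrinks the
radius by enough to offset the first term, and raises the log-determinant by
enough to offset the second.

The time-uniform Bennett inequality is an immediate consequence.

\begin{corollary}[\citealp{janz}]
In the setting of Theorem~\ref{thm:main}, if $\rho>0$ and $y\ge0$, then with
probability at least $1-e^{-y}$,
\[
  \rho h\biggl(\frac{\norm{(V_n+\rho I)^{-1/2}M_n}}{\sqrt\rho}\biggr)
  \le y+\ell_\rho(V_n)\qquad\text{for all }n\ge0.
\]
\end{corollary}

\begin{proof}
The bound fails exactly when $U_\rho(M_n,V_n)>e^y$ for some $n$. By Ville's
inequality, this has probability at most $e^{-y}$.
\end{proof}

\subsection{Comparison with earlier arguments}\label{sec:comparison}
Our plan is that of \citet[Sec.~5.1]{janz}: reduce to one step, normalise by the
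updated covariance, and integrate a pointwise quadratic bound. The elementary
inequalities \eqref{eq:bennett} and \eqref{eq:trapezium}, and the use of Jensen's
inequality on a secant slope of $h$, also occur in Appendix~B of that paper. The
two proofs differ in how they establish the pointwise bound and how they handle
the covariance update.

For the pointwise bound, Janz fixes the initial and final radii and minimises the
proposed majorant over all admissible steps. The two endpoints and the interior
minimiser are checked separately. The interior case needs a concavity lemma, a
second reduction to endpoints, and a three-parameter inequality with its own
analysis of stationary points. We need none of these steps. We apply
\eqref{eq:power} to the increment of the norm, and pass to the linear part of that
increment along a tangent to $p_r$. This leaves two errors, with weights $\theta$
and $\eta$. The weight $\eta$ can exceed one for outward steps, and the new
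observation is that $\theta$ is then far enough below one to compensate.

For the covariance update, Janz proves convexity along an operator interpolation
\citep[App.~C]{janz}. We use one application of the Cauchy--Schwarz inequality,
together with the comparison of a trace with a log-determinant ratio that is
familiar from online learning \citep{hazan}.

Dimension-free one-step bounds for functions of the norm have a longer history
without self-normalisation. See \citet{pinelis}, who works with
$\cosh(\lambda\norm x)$, and \citet{juskevicius}, who use affine majorants on a
ball.

\section{Proof of the supermartingale theorem}\label{sec:proof}
Fix $\rho>0$. We prove the pointwise inequality and then integrate it.

\subsection{The pointwise inequality}
Recall that $p_r(t)=1+\lambda t+(r-\lambda)t^2$, where $\lambda=\log(1+r)$.

\begin{lemma}\label{lem:pointwise}
If $r\ge0$, and $u,y\in\cH$ satisfy $\norm u=1$ and $\norm y\le1$, then
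\[
  \exp\bigl\{\rho h(\norm{ru+y/\rho})-\rho h(r)\bigr\}
  \le p_r(\langle u,y\rangle)+\frac{\norm y^2}{2\rho}.
\]
\end{lemma}

\begin{proof}
By continuity, we may take $r>0$. Put
\[
  q=\norm{ru+y/\rho},\qquad a=\langle u,y\rangle,\qquad b=\rho(q-r).
\]
The triangle inequality gives $\abs b\le\norm y\le1$, and expanding
$(\rho r+b)^2=\norm{\rho ru+y}^2$ gives
\begin{equation}\label{eq:cosine}
  2\rho r(b-a)=\norm y^2-b^2.
\end{equation}

For $0\le t\le1$, let $\phi(t)=(1+r+t(q-r))^b$. Then
$\rho h(q)-\rho h(r)=\int_0^1\log\phi(t)\,\dif t$ and, since $b\le1$,
\[
  \phi'(t)=\frac{b^2}{\rho}\bigl(1+r+t(q-r)\bigr)^{b-1}\le\theta\,\frac{b^2}{\rho},
  \qquad\theta:=(1+\min\{q,r\})^{b-1}\le1.
\]
Jensen's inequality and \eqref{eq:power} therefore yield
\[
  e^{\rho h(q)-\rho h(r)}\le\int_0^1\phi(t)\,\dif t
  \le(1+r)^b+\theta\,\frac{b^2}{2\rho}\le p_r(b)+\theta\,\frac{b^2}{2\rho}.
\]
Let $\kappa=(r-\lambda)/r$, so that $0\le\kappa\le\lambda/2$ by
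\eqref{eq:trapezium}. By convexity of $p_r$ and \eqref{eq:cosine},
\[
  p_r(b)\le p_r(a)+p_r'(b)(b-a)=p_r(a)+\eta\,\frac{\norm y^2-b^2}{2\rho},
  \qquad\eta:=1+\kappa(2b-1).
\]
It is thus enough to show that
\begin{equation}\label{eq:weights}
  \theta b^2+\eta(\norm y^2-b^2)\le\norm y^2.
\end{equation}

If $b\le0$, this holds because $\theta,\eta\le1$. If $b>0$, then $q>r$, so
$(1+r)\theta=(1+r)^b\le p_r(b)$. Using $1+r=p_r(1)$, then $1-b\ge(1-b^2)/2$ and
$\lambda/2\ge\kappa$, we get
\[
  (1+r)(1-\theta)\ge p_r(1)-p_r(b)=\lambda(1-b)+\kappa r(1-b^2)
  \ge\kappa(1+r)(1-b^2).
\]
Hence $\theta\le1-\kappa(1-b^2)$. Also $\eta\le1+\kappa b^2$, as $2b-1\le b^2$.
The left side of \eqref{eq:weights} is therefore at most
\[
  \norm y^2-\kappa b^2(1-b^2)+\kappa b^2(\norm y^2-b^2)\le\norm y^2.\qedhere
\]
\end{proof}

\begin{remark}[The quadratic coefficient]
In our notation, the pointwise inequality of \citet[Sec.~5.1]{janz} is
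Lemma~\ref{lem:pointwise} with the coefficient $r-\lambda$ in $p_r$ raised to
$r\lambda/2$. No coefficient that is independent of $\rho$ can be smaller than
$r-\lambda$: for $y=u$ and $\rho\to\infty$, both sides in the lemma tend to $1+r$.
\end{remark}

\subsection{The one-step estimate (Theorem~\ref{thm:main})}
Let $m\in\cH$ and $G\in\ptr$. Let $X$ be a random element of $\cH$ with $\E X=0$
and $\norm X\le1$ almost surely, and set $W=\E[X\otimes X]$. We claim that
\begin{equation}\label{eq:one-step}
  \E\,U_\rho(m+X,G+W)\le U_\rho(m,G).\tag{$\dagger$}
\end{equation}

Put $A=G+\rho I$, $B=A+W$ and $S=B^{-1/2}WB^{-1/2}\in\ptr$. Choose $r\ge0$ and a
unit vector $u$ with $ru=\rho^{-1/2}B^{-1/2}m$, and let
\[
  \lambda=\log(1+r),\qquad s=\langle u,Su\rangle,\qquad
  r_0=\rho^{-1/2}\norm{A^{-1/2}m}.
\]
Since $I-S=B^{-1/2}AB^{-1/2}$ is positive definite, $s$ and the eigenvalues
$\sigma_j$ of $S$ lie in $[0,1)$.

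The vector $Y=\sqrt\rho\,B^{-1/2}X$ is centred, has covariance $\rho S$, and
satisfies $\norm Y\le1$ because $B\succeq\rho I$. Moreover,
$\rho^{-1/2}B^{-1/2}(m+X)=ru+Y/\rho$. Taking expectations in
Lemma~\ref{lem:pointwise} with $y=Y$, and using $1+x\le e^x$, we obtain
\begin{equation}\label{eq:integrated}
  \log\E\,U_\rho(m+X,G+W)
  \le\rho\bigl\{h(r)+(r-\lambda)s\bigr\}
  -\bigl\{\ell_\rho(G+W)-\tfrac12\tr S\bigr\}.
\end{equation}
We bound the two expressions in braces.

For the first, the Cauchy--Schwarz inequality gives
\[
  r=\bigl\langle A^{1/2}B^{-1/2}u,\ \rho^{-1/2}A^{-1/2}m\bigr\rangle
  \le\sqrt{1-s}\;r_0,
\]
so $r_0\ge r(1+s/2)$. By \eqref{eq:trapezium} and convexity of $h$,
\[
  h(r)+(r-\lambda)s\le h(r)+\lambda rs/2\le h(r)+h'(r)(r_0-r)\le h(r_0).
\]

For the second, let $C=(I+\rho^{-1}(G+W))^{1/2}=\rho^{-1/2}B^{1/2}$. The operator
$C-I$ is trace class, since $0\preceq C-I\preceq\rho^{-1}(G+W)$. Taking
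determinants in $I+\rho^{-1}G=C(I-S)C$ gives
\[
  \ell_\rho(G)=\ell_\rho(G+W)+\frac12\sum_j\log(1-\sigma_j)
  \le\ell_\rho(G+W)-\frac12\tr S.
\]
The right side of \eqref{eq:integrated} is therefore at most
$\rho h(r_0)-\ell_\rho(G)=\log U_\rho(m,G)$, and \eqref{eq:one-step} follows.

Finally, let $n\ge1$. As $\cH$ is separable, $X_n$ has a regular conditional law
given $\cF_{n-1}$. Almost surely, this law is centred, is carried by the closed
unit ball, and has covariance $V_n-V_{n-1}$. The function $U_\rho$ is positive and
continuous, and $M_{n-1}$, $V_{n-1}$ and $V_n$ are $\cF_{n-1}$-measurable. Applying
\eqref{eq:one-step} to the conditional law, with $m=M_{n-1}$ and $G=V_{n-1}$, gives
\[
  \E[U_\rho(M_n,V_n)\mid\cF_{n-1}]\le U_\rho(M_{n-1},V_{n-1})\qquad\text{a.s.}
\]
Since $U_\rho(M_0,V_0)=U_\rho(0,0)=1$, integrability follows by induction, and
Theorem~\ref{thm:main} is proved.\qed

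\end{document}
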